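\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ud}{\overline d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{Mirror images and common nodal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

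\begin{document}
\begin{abstract}
Toth and Zelditch asked which hypersurfaces can carry a positive
density of vanishing, or superexponentially small, Laplace
eigenfunctions. We decide whether such a hypersurface must be totally
geodesic. It must be whenever the geodesic flow is ergodic. This follows
from a general bound for the density, obtained by averaging over the
mirror images of a geodesic. Without ergodicity the answer is no: on
real-analytic tori, a proportion arbitrarily close to one half of an
orthonormal eigenbasis can vanish on a hypersurface with definite second
fundamental form. On an analytic annulus, exactly half of every
Dirichlet eigenbasis vanishes on a circle of nonzero geodesic curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq2$,
closed unless we say otherwise. Fix an orthonormal basis $\{e_j\}$ of
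$L^2(M)$ with $-\Delta e_j=\lambda_j^2e_j$ and
$0\leq\lambda_1\leq\lambda_2\leq\cdots$. The \emph{upper density} of a
set $J$ of indices is
\[
 \ud(J)=\limsup_{\lambda\to\infty}
 \frac{\#\{j\in J:\lambda_j\leq\lambda\}}{\#\{j:\lambda_j\leq\lambda\}},
\]
and we speak of the \emph{density} when the limit exists. Let
$H\subset M$ be a smooth embedded hypersurface without boundary, not
necessarily compact or connected. We call $H$ \emph{asymptotically
nodal} along $J$ if
\begin{equation}\label{eq:asymptotically-nodal}
 \norm{e_j}_{L^2(K)}\longrightarrow0
 \qquad(j\to\infty,\ j\in J)
\end{equation}
for every compact $K\subset H$. It is \emph{bad} along $J$ if
$\lambda_j^{-1}\log\sup_K|e_j|\to-\infty$ for every such $K$, and
\emph{nodal} along $J$ if $e_j|_H=0$ for all $j\in J$. Each of these
conditions is stronger than the one before.

The model example is the fixed hypersurface of an isometric reflection,
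on which all odd eigenfunctions vanish. Bourgain and Rudnick
\cite{BR11} raised the question of which hypersurfaces are nodal along
an infinite set. They proved that, on the standard flat two-torus, the
analytic curves with this property are the segments of closed geodesics.
Toth and Zelditch \cite[Introduction, Problem]{TZ21} posed the problem
of characterizing, on analytic manifolds, the hypersurfaces that are bad
along a set of positive density. Badness matters because it is the only
obstruction to their bound $O(\lambda_j)$ for the number of zeros of
$e_j$ on an analytic curve. Since the mirror of a reflection is totally
geodesic, the first thing to decide is whether a curved hypersurface can
occur.

Several results exclude this in special situations. Jung \cite{Jun14}
treated distance circles and horocycles on hyperbolic surfaces. El-Hajj
and Toth \cite{ET15} treated positively curved analytic curves in plane
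domains, for quantum ergodic sequences. Toth and Zelditch
\cite[Theorem 0.5]{TZ21} showed that \eqref{eq:asymptotically-nodal}
forces $\ud(J)=0$ under two dynamical assumptions on $H$: almost every
geodesic crosses $H$, and $H$ satisfies the microlocal asymmetry
condition of the quantum ergodic restriction theorem \cite{TZ13,DZ13}.

In the other direction, Judge and Mondal \cite{JM16} found nodal
geodesics on hyperbolic surfaces that are not fixed by a reflection of
the surface. Wu and Xiao \cite{WX26} recently constructed an analytic
surface without Killing fields on which a nongeodesic circle is nodal
along an infinite set.

We begin with a bound that holds for every hypersurface. Let
$\varphi_t$ be the geodesic flow on $T^*M\setminus0$. A covector based
at a point of $H$ is \emph{transversal} if its normal component is
nonzero, and $\sigma$ denotes the map that changes the sign of that
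component. Consider the equivalence relation generated by
\begin{equation}\label{eq:mirror-step}
 \rho\sim\varphi_{-t}\,\sigma\,\varphi_t(\rho)
 \qquad\text{whenever $\varphi_t(\rho)$ is transversal.}
\end{equation}
In words, we follow a geodesic until it crosses $H$, reflect it, and run
the clock back. We call the members of the class of $\rho$, including
$\rho$ itself, its \emph{mirror images}, and we write
$m(\rho)\in\{1,2,\ldots,\infty\}$ for their number. Let $\omega$ be the
Liouville probability measure on $S^*M$.

\begin{theorem}[Mirror bound]\label{thm:mirror}
If $H$ is asymptotically nodal along $J$, then
\begin{equation}\label{eq:mirror-bound}
 \ud(J)\leq\int_{S^*M}\frac{d\omega}{m}.
\end{equation}
If, in addition, almost every geodesic crosses $H$ transversally, then
$\ud(J)\leq\frac12$, and the inequality is strict unless $H$ is totally
geodesic.
\end{theorem}

For the mirror of a reflection that is crossed by almost every geodesic,
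$m=2$ almost everywhere, and the odd eigenfunctions give equality in
\eqref{eq:mirror-bound}. In general no isometry relates the mirror
images of a covector. They are, however, related by Fourier integral
operators, and the eigenfunctions indexed by $J$ behave as if they were
invariant under these operators. Averaging over $m$ such operators
leaves room for a fraction $1/m$ of all states, as it would for a
symmetry group of order $m$.

A geodesic that is almost tangent to $H$ in a curved direction has many
mirror images. Such geodesics fill only a small part of phase space, but
ergodicity spreads their effect over all of it.

\begin{theorem}[Ergodic flows]\label{thm:ergodic}
Suppose that the geodesic flow on $S^*M$ is ergodic and that $H$ is
asymptotically nodal along a set $J$ with $\ud(J)>0$.
\begin{enumerate}
\item The hypersurface $H$ is totally geodesic.
\item With $c_n$ the mean value of $|v_n|$ over the unit sphere of
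$\R^n$,
\[
 \ud(J)\leq
 \left(1+c_n\inj(M)\,\frac{\vol(H)}{\vol(M)}\right)^{-1}.
\]
\item If $(M,g)$ is a real-analytic surface and $H$ is connected and bad
along $J$, then $H$ is contained in a closed geodesic.
\end{enumerate}
\end{theorem}

No asymmetry or hyperbolicity is assumed, and the first two parts hold
for smooth metrics. For example, let the flow be ergodic and suppose
that the second fundamental form of $H$ is nonzero at a single point.
Then, for any sequence $\varepsilon_j\to0$, we have
$\norm{e_j}_{L^2(H)}\geq\varepsilon_j$ on a set of density one.

Ergodicity cannot be dropped, even for analytic metrics close to a flat
one.

\begin{theorem}[Curved nodal hypersurfaces]\label{thm:tori}
Let $N\geq3$ be odd, let $0<\varepsilon<\frac12$, and write
$S^1=\R/2\pi\Z$. Consider $M=S^1\times Y$ with one of the following
metrics.
\begin{enumerate}
\item $Y=S^1$ and
$g=(1+\varepsilon\sin Nx+\varepsilon\cos y)(dx^2+dy^2)$.
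\item $(Y,g_Y)$ is any closed connected Riemannian manifold of positive
dimension and $g=dx^2+(1+\varepsilon\sin Nx)^2g_Y$.
\end{enumerate}
Then $H=\{0\}\times Y$ has definite second fundamental form at every
point, and there is a real orthonormal eigenbasis for which $H$ is nodal
along a set of density
\[
 \frac12-\frac1{2N}.
\]
In case \textup{(1)} the metric has no nonzero Killing field.
\end{theorem}

To our knowledge, these are the first hypersurfaces that are bad along
a set of positive density without being totally geodesic. The density is
essentially the largest possible for metrics of this kind. For fixed
$N$, the measure of the set of geodesics that never cross $H$ tends to
zero with $\varepsilon$, so \eqref{eq:mirror-bound} allows at most
$\frac12+o(1)$.

The construction is elementary. Complex conjugation of Floquet solutions
acts on the eigenspaces as a reflection in $H$ would, although no local
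isometry reflects $M$ in $H$. The underlying double eigenvalues are
those of the classical coexistence phenomenon for Hill's equation
\cite{MW66}, and the basis has to be chosen suitably inside the
eigenspaces. On a surface with boundary no choice is needed.

\begin{theorem}[Dirichlet annulus]\label{thm:annulus}
Let $0<\varepsilon<1$, and equip $M=[-1,1]\times\R/\ell\Z$ with the
metric $(1+\varepsilon\sin2\pi x)(dx^2+dy^2)$. The circle $H=\{x=0\}$
has geodesic curvature $\pi\varepsilon$. For all but countably many
$\ell>0$, and for every orthonormal basis of Dirichlet eigenfunctions,
the set $\{j:e_j|_H=0\}$ has density exactly $\frac12$.
\end{theorem}

These results settle whether curvature excludes badness along a set of
positive density. They do not give the full classification requested in
\cite{TZ21}. In particular, we do not determine which totally geodesic
hypersurfaces occur in Theorem \ref{thm:ergodic}, nor whether
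Theorem \ref{thm:annulus} has an analogue on a closed manifold.

\begin{remark}[Relation to microlocal asymmetry]
The fact that restriction to $H$ is microlocally a sum of two Fourier
integral operators, related by $\sigma$, is the starting point of
\cite{TZ13,DZ13,TZ21}, and we use it in the same form. The asymmetry
condition in those papers says that almost no pair of reflected
geodesics returns to $H$ as a reflected pair. It makes the interaction
between the two operators negligible. Here we keep that interaction and
iterate it. Under the assumptions of \cite[Theorem 0.5]{TZ21}, almost
every geodesic crosses $H$ infinitely often and different crossings
produce different mirror images, so that theorem corresponds to the case
$m=\infty$ of \eqref{eq:mirror-bound}.
\end{remark}

\subsection*{Structure of the paper}

The operators attached to mirror images are constructed in
Section \ref{sec:operators} and averaged in
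Section \ref{sec:averaging}, which contains the proof of
Theorem \ref{thm:mirror}. Section \ref{sec:ergodic} deals with ergodic
flows. The examples occupy Sections \ref{sec:tori} and
\ref{sec:annulus}, and can be read independently of the rest.

\section{Operators linking mirror images}\label{sec:operators}

In this section and the next, $H$ is asymptotically nodal along $J$. For
$h>0$, let $P_h$ be the orthogonal projection onto the span of
\[
 \{e_j:j\in J,\ h\lambda_j\leq1\}.
\]
Put $U(t)=e^{ith\Delta/2}$ and $p(x,\xi)=\frac12|\xi|_g^2$, so that
$\varphi_t$ is the Hamiltonian flow of $p$. We call a family of
operators $B=B_h$ with values in $L^2(M)$ \emph{negligible} if
\[
 \norm{P_hB}_{\HS}=o(h^{-n/2}).
\]
By Weyl's law, $P_h$ has rank $O(h^{-n})$, so every family whose
operator norm tends to zero is negligible. Negligible families are
closed under addition and under right multiplication by uniformly
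bounded families. They are also closed under left multiplication by
$U(t)$, which is unitary and commutes with $P_h$.

We use the standard semiclassical calculus; see
\cite[Chapters 10, 11, 14]{Zwo12} and \cite[Chapter 8]{GS13}. Write
$\Op(a)$ for a quantization of a compactly supported smooth symbol and
$\sym$ for the principal symbol. By a \emph{graph operator} we mean a
compactly microlocalized semiclassical Fourier integral operator $F$ of
order zero associated with a local symplectomorphism $\kappa_F$. Graph
operators are uniformly bounded on $L^2$. Their products, adjoints, and
conjugates by $U(t)$ are graph operators, and those associated with the
identity are pseudodifferential. We set
\[
 w_F=\sym(F^*F)=\sym(FF^*)\circ\kappa_F.
\]
Egorov's theorem gives
\begin{equation}\label{eq:egorov}
 \sym(F^*\Op(q)F)=(q\circ\kappa_F)\,w_F,
 \qquad
 w_{F'F}=(w_{F'}\circ\kappa_F)\,w_F,
\end{equation}
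and the trace formula for pseudodifferential operators gives
\begin{equation}\label{eq:hs}
 (2\pi h)^n\norm{F\Op(a)}_{\HS}^2
 \longrightarrow\int|a|^2w_F\,dx\,d\xi.
\end{equation}

We say that $\rho\in T^*M\setminus0$ is \emph{linked} to $\rho'$ if
there is a graph operator $R$ on $M$ such that
\[
 \kappa_R(\rho)=\rho',\qquad w_R(\rho)=1,
\]
and $(I-R)\Op(a)$ is negligible for every $a$ supported in some fixed
neighborhood of $\rho$. Every covector is linked to itself, by a
pseudodifferential cutoff.

\begin{lemma}[A single reflection]\label{lem:reflection}
Every transversal covector $\rho$ is linked to $\sigma\rho$.
\end{lemma}

\begin{proof}
Choose Fermi coordinates $x=(y,x_n)$ centered at the base point of
$\rho$, with $H=\{x_n=0\}$ and with the metric Euclidean at the origin.
Write $\xi=(\eta,\xi_n)$. Then
\[
 \rho_+:=\rho=(0;\eta_0,\nu),\qquad
 \rho_-:=\sigma\rho=(0;\eta_0,-\nu),\qquad \nu\neq0.
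\]
Let $\chi\in C_c^\infty(\R\times\R^{n-1})$ have small support and equal
one near the origin, and define
\[
 (\Gamma u)(t,y)=\chi(t,y)\,(U(t)u)(y,0).
\]
Since $|U(t)e_j|=|e_j|$, there is a compact $K\subset H$ with
$\norm{\Gamma e_j}_{L^2(\R^n)}\leq C\norm{e_j}_{L^2(K)}$. Hence
\eqref{eq:asymptotically-nodal} and Weyl's law give
\begin{equation}\label{eq:small-trace}
 \norm{\Gamma P_h}_{\HS}=o(h^{-n/2}).
\end{equation}

Let $a_\pm$ have small disjoint supports and equal one near $\rho_\pm$,
and put $F_\pm=\Gamma\Op(a_\pm)$. By the short-time parametrix for
$U(t)$ \cite[Section 10.2]{Zwo12}, up to an error $O(h^\infty)$,
\begin{equation}\label{eq:parametrix}
 F_\pm u(t,y)=\frac{\chi(t,y)}{(2\pi h)^n}
 \iint e^{i(S(t,(y,0),\xi)-z\cdot\xi)/h}\,
 b_\pm(t,y,\xi;h)\,u(z)\,dz\,d\xi.
\end{equation}
Here $\partial_tS+p(x,\partial_xS)=0$, $S(0,x,\xi)=x\cdot\xi$, and
$b_\pm=a_\pm+O(h)$ at $t=0$. At $t=0$ we have $\partial_yS=\eta$ and
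$\partial_tS=-p$, so
\[
 \left|\det\partial_{(t,y)}\partial_\xi S\right|
 =|\partial_{\xi_n}p|=|\xi_n|.
\]
Thus $F_+$ and $F_-$ are graph operators from $M$ to $\R^n$, provided
that the supports are small enough. Their canonical transformations take
$\rho_+$ and $\rho_-$, respectively, to the same point
\[
 z_0=(0,0;-p(\rho),\eta_0)\in T^*\R^n.
\]
The principal symbol of $F_\pm F_\pm^*$ is the squared modulus of the
amplitude divided by the determinant above. Therefore
\begin{equation}\label{eq:equal-flux}
 \sym(F_+F_+^*)(z_0)=\sym(F_-F_-^*)(z_0)=|\nu|^{-1}.
\end{equation}

Choose a real symbol $q$, supported very close to $z_0$, that equals
$1/\sym(F_+F_+^*)$ near $z_0$. We claim that
\begin{equation}\label{eq:two-sheets}
 \Op(q)^*(F_++F_-)P_h=\Op(q)^*\Gamma P_h+O(h^\infty).
\end{equation}
Indeed, $P_h=\psi(-h^2\Delta)P_h$ for a suitable
$\psi\in C_c^\infty(\R)$, so only a compact part of $T^*M$ is involved.
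By nonstationary phase in the parametrix, a covector $\rho'$ in this
part contributes to $\Op(q)^*\Gamma$ only if
\[
 \varphi_t(\rho')=(y,0;\eta,\xi_n)
 \quad\text{with}\quad
 (t,y;-p(\rho'),\eta)\in\supp q.
\]
Then $t$ and $y$ are close to zero, $\eta$ is close to $\eta_0$, and
$\xi_n^2$ is close to $\nu^2$. Hence $\rho'$ is close to $\rho_+$ or to
$\rho_-$, where $a_++a_-=1$. This proves \eqref{eq:two-sheets}. Taking
adjoints and using \eqref{eq:small-trace}, we see that
$(F_++F_-)^*\Op(q)$ is negligible.

Now define
\[
 R=-F_-^*\Op(q)F_+.
\]
Then $\kappa_R(\rho_+)=\rho_-$, and \eqref{eq:egorov} and
\eqref{eq:equal-flux} give $w_R(\rho_+)=1$. The operator
$F_+^*\Op(q)F_+$ is pseudodifferential, with principal symbol one near
$\rho_+$. For $a$ supported in that neighborhood,
\[
 (I-R)\Op(a)=(F_++F_-)^*\Op(q)\,F_+\Op(a)+O(h),
\]
and both terms on the right are negligible.
\end{proof}

\begin{lemma}\label{lem:linked}
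Every $\rho\in T^*M\setminus0$ is linked to each of its mirror images.
\end{lemma}

\begin{proof}
Suppose that $R$ links $\rho$ to $\rho'$. For $a$ supported near
$\varphi_t(\rho)$, Egorov's theorem gives
\[
 \bigl(I-U(t)RU(-t)\bigr)\Op(a)
 =U(t)(I-R)\Op(a\circ\varphi_t)U(-t)+O(h).
\]
The right side is negligible, so $U(t)RU(-t)$ links $\varphi_t(\rho)$ to
$\varphi_t(\rho')$. By Lemma \ref{lem:reflection}, each side of
\eqref{eq:mirror-step} is therefore linked to the other.

It remains to check transitivity. Let $R$ link $\rho$ to $\rho'$, and
let $R'$ link $\rho'$ to $\rho''$. Choose $b$ equal to one near $\rho'$
and such that $(I-R')\Op(b)$ is negligible. If $a$ is supported close
enough to $\rho$, then $R\Op(a)=\Op(b)R\Op(a)+O(h)$. Hence
\[
 (I-R'R)\Op(a)=(I-R)\Op(a)+(I-R')\Op(b)R\Op(a)+O(h)
\]
is negligible. By \eqref{eq:egorov}, $w_{R'R}(\rho)=1$, so $R'R$ links
$\rho$ to $\rho''$.
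\end{proof}

\section{Averaging over mirror images}\label{sec:averaging}

The function $m$ is homogeneous of degree zero. It is also lower
semicontinuous. Indeed, by transversality and the implicit function
theorem, each step \eqref{eq:mirror-step} extends to a continuous map on
a neighborhood of $\rho$, and finitely many distinct mirror images stay
distinct when $\rho$ is moved slightly. In particular, $m$ is
measurable.

\subsection{The density in phase space}

Let $B^*M=\{|\xi|_g\leq1\}$, with the symplectic volume $dx\,d\xi$.

\begin{proposition}\label{prop:phase-space}
There is a measurable function $f:B^*M\to[0,1]$ such that
$f\,dx\,d\xi$ is invariant under $\varphi_t$,
\[
 \int_{B^*M}f\,dx\,d\xi=\ud(J)\vol(B^*M),
\]
and $f\leq1/m$ almost everywhere.
\end{proposition}

\begin{proof}
Let $h\to0$ along a sequence for which $\lambda=1/h$ realizes the upper
density of $J$. By Weyl's law and the usual construction of
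semiclassical measures \cite[Chapter 5]{Zwo12}, after passing to a
subsequence there is a positive measure $\mu$ on $T^*M$ with
\[
 (2\pi h)^n\sum_{j\in J,\ h\lambda_j\leq1}\ip{\Op(a)e_j}{e_j}
 \longrightarrow\int a\,d\mu,
 \qquad a\in C_c^\infty(T^*M).
\]
Testing against functions of $-h^2\Delta$ shows that $\mu$ is supported
in $B^*M$ and has mass $\ud(J)\vol(B^*M)$. It is invariant by Egorov's
theorem. Moreover,
\begin{equation}\label{eq:mu-hs}
 \int|a|^2\,d\mu=\lim\,(2\pi h)^n\norm{P_h\Op(a)}_{\HS}^2
 \leq\int|a|^2\,dx\,d\xi.
\end{equation}
Thus $\mu=f\,dx\,d\xi$ with $0\leq f\leq1$.

Let $\rho\neq0$ be a Lebesgue point of $f$, and let
$\rho_1,\ldots,\rho_k$ be distinct mirror images of $\rho$. By
Lemma \ref{lem:linked}, there are graph operators $R_i$ linking $\rho$
to $\rho_i$. Let $a$ be supported so close to $\rho$ that every
$(I-R_i)\Op(a)$ is negligible and the sets $\kappa_{R_i}(\supp a)$ are
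pairwise disjoint. Averaging over $i$ and using $\norm{P_h}\leq1$, we
obtain
\[
 \norm{P_h\Op(a)}_{\HS}
 \leq\Bigl\lVert\frac1k\sum_{i=1}^kR_i\Op(a)\Bigr\rVert_{\HS}
 +o(h^{-n/2}).
\]
By disjointness, the Hilbert--Schmidt inner products of different terms
in the sum are $O(h^\infty)$. Hence \eqref{eq:hs} and \eqref{eq:mu-hs}
give
\[
 \int|a|^2f\,dx\,d\xi
 \leq\frac1{k^2}\int|a|^2\sum_{i=1}^kw_{R_i}\,dx\,d\xi.
\]
It follows that $f\leq k^{-2}\sum_iw_{R_i}$ almost everywhere near
$\rho$. The right side is continuous and equals $1/k$ at $\rho$, so
$f(\rho)\leq1/k$. This holds for every finite $k\leq m(\rho)$.
\end{proof}

\subsection{Nearly tangent geodesics}

We identify vectors and covectors by the metric.

\begin{lemma}\label{lem:glancing}
If $H$ is not totally geodesic, then $m$ is unbounded on $S^*M$.
\end{lemma}

\begin{proof}
Let $v_*$ be a unit vector tangent to $H$ on which the second
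fundamental form is nonzero. Let $r$ be the signed distance to $H$ near
the base point of $v_*$, with the sign chosen so that
$\nabla^2r(v_*,v_*)=-2c<0$. Choose a neighborhood $\mathcal U$ of $v_*$
in the unit tangent bundle on which
\[
 -3c\leq\nabla^2r(v,v)\leq-c.
\]
Consider a geodesic that leaves $H$ with normal velocity $\dot r=s>0$.
As long as it stays in $\mathcal U$, the function $r(t)$ is strictly
concave and $r(t)\leq st-ct^2/2$. The geodesic therefore returns to $H$
transversally at a time at most $2s/c$, with normal speed at most $6s$.
We reflect it there and continue.

Fix $k$, and start from a unit vector $v_0$ at the base point of $v_*$
that has normal component $s$ and lies within $O(s)$ of $v_*$. The first
$k$ flights and reflections take total time $O_k(s)$ and move the
velocity by $O_k(s)$. For small $s$, the whole broken path thus stays in
$\mathcal U$ and has length less than $\inj(M)$. Let
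$0=t_0<t_1<\cdots<t_k$ be the times at which it meets $H$, let $x_i$ be
the corresponding points, and let $v_i$ be the outgoing velocities. Put
$\rho_i=\varphi_{-t_i}(v_i)$. Then
\[
 \rho_i=\varphi_{-t_i}\,\sigma\,\varphi_{t_i}(\rho_{i-1}),
\]
so all the $\rho_i$ are mirror images of $\rho_0$.

We show that they are distinct. Consecutive ones differ because $\sigma$
fixes no transversal vector. Suppose that $\rho_i=\rho_j$ with
$j\geq i+2$. Then an unbroken geodesic of length $t_j-t_i<\inj(M)$ joins
$x_i$ to $x_j$, so $d(x_i,x_j)=t_j-t_i$. The broken path joins the same
points and has the same length, so it is minimizing. This is impossible,
since it has a corner at $x_{i+1}$. Hence $m(\rho_0)\geq k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
Since $m$ is homogeneous of degree zero, \eqref{eq:mirror-bound} follows
by integrating the inequality in Proposition \ref{prop:phase-space}. If
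almost every geodesic crosses $H$ transversally, then $m\geq2$ almost
everywhere. If $H$ is not totally geodesic, then the open set
$\{m\geq3\}$ is nonempty by Lemma \ref{lem:glancing}, and the integral
is less than $\frac12$.
\end{proof}

\section{Ergodic flows}\label{sec:ergodic}

We prove Theorem \ref{thm:ergodic}. Let $f$ be as in
Proposition \ref{prop:phase-space}. By ergodicity on each sphere bundle,
$f$ agrees almost everywhere with a function of $|\xi|_g$. If the open
cone $\{m\geq k\}$ is nonempty, then it meets every sphere bundle in a
set of positive measure, and so $f\leq1/k$ almost everywhere.
Consequently,
\begin{equation}\label{eq:ergodic-bound}
 \ud(J)\leq\frac1{\sup m}.
\end{equation}
Part (1) now follows from Lemma \ref{lem:glancing}.

For part (2), let $k(\rho)$ be the number of times $t\in(0,\inj(M))$ at
which $\varphi_t(\rho)$ is transversal, where $\rho\in S^*M$. Each of
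these times gives a mirror image different from $\rho$. Two different
times give different images, since otherwise two distinct geodesics of
length less than $\inj(M)$ would join the two crossing points. Hence
$m\geq1+k$. On pairs consisting of a time and a transversal unit
covector, the map $(t,\rho')\mapsto\varphi_{-t}(\rho')$ has Jacobian
equal to the absolute value of the normal component of $\rho'$. The
area formula therefore gives
\[
 \sup m\geq1+\int_{S^*M}k\,d\omega
 =1+c_n\inj(M)\,\frac{\vol(H)}{\vol(M)},
\]
and we apply \eqref{eq:ergodic-bound}.

For part (3), we know from part (1) that $H$ lies on a unit-speed
geodesic $\gamma:\R\to M$. We may assume that
$\gamma([0,\tau])\subset H$ for some $\tau>0$. As observed in
\cite{TZ21}, badness propagates along an analytic curve. To see this,
recall that the $e_j$ extend holomorphically to a fixed complex
neighborhood of $M$, where they are bounded by $Ce^{C\lambda_j}$
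\cite{DF88,TZ21}. For each $T>\tau$, the functions $e_j\circ\gamma$
therefore extend, with the same bound, to an open rectangle
$D\subset\C$ containing $[0,T]$. The two-constants theorem in
$D\setminus[0,\tau]$ gives $\theta\in(0,1)$, independent of $j$, such
that
\[
 \sup_{[0,T]}|e_j\circ\gamma|
 \leq\bigl(Ce^{C\lambda_j}\bigr)^{1-\theta}
 \Bigl(\sup_{[0,\tau]}|e_j\circ\gamma|\Bigr)^{\theta}.
\]
Since $H$ is bad, the right side tends to zero along $J$.

Suppose that $\gamma$ is not periodic. Then all its self-intersections
are transversal, so $\gamma|_{[0,T]}$ has only finitely many multiple
points. Removing them from $\gamma((0,T))$ leaves an embedded curve of
length $T$ that is asymptotically nodal along $J$. We apply part (2) to
this curve and let $T\to\infty$. This gives $\ud(J)=0$, a contradiction.
Thus $\gamma$ is closed, and Theorem \ref{thm:ergodic} is proved.

\section{Tori and warped products}\label{sec:tori}

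We prove Theorem \ref{thm:tori}. The geometric assertions are direct
computations. In case (1), the geodesic curvature of $H$ is
\[
 \frac{\varepsilon N}{2(1+\varepsilon\cos y)^{3/2}}.
\]
A Killing field of $g$ is conformal for the flat torus, and hence has
constant coefficients. It must annihilate
$\sin Nx+\cos y$, so it is zero. In case (2), all principal curvatures
of $H$ equal $\varepsilon N$.

Let $\zeta=e^{2\pi i/N}$. Translation by $2\pi/N$ in $x$ is an isometry,
so the complex space $L^2(M)$ is the orthogonal sum of the
$\Delta$-invariant subspaces
\[
 L_k=\{\phi:\phi(x+2\pi/N,y)=\zeta^k\phi(x,y)\},
 \qquad k\in\Z/N\Z.
\]
Complex conjugation exchanges $L_k$ and $L_{-k}$. Restriction to the
fundamental domain $[0,2\pi/N]\times Y$ identifies the form domain of
the Laplacian on $L_k$ with a space between $H_0^1$ and $H^1$. By
Dirichlet--Neumann bracketing and Weyl's law, each $L_k$ carries an
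asymptotic proportion $1/N$ of the spectrum.

Fix $k$ with $1\leq k\leq(N-1)/2$ and an eigenvalue $\lambda^2$. Let $E$
be the corresponding eigenspace in $L_k$, and let $d=\dim_\C E$.

\begin{lemma}\label{lem:real-restrictions}
The space $E$ has a basis $\phi_1,\ldots,\phi_d$ whose restrictions to
$H$ are real and linearly independent.
\end{lemma}

\begin{proof}
Let $\{v_l\}$ be a real orthonormal basis of $L^2(Y)$ consisting of
eigenfunctions of $-\partial_y^2-\lambda^2\varepsilon\cos y$ in case
(1), and of $-\Delta_Y$ in case (2). Denote the eigenvalues by $\nu_l$.
Expand $\phi\in E$ as $\sum_lu_l(x)v_l(y)$. With
$w=1+\varepsilon\sin Nx$, the eigenvalue equation becomes
\[
 -u_l''+\nu_lu_l=\lambda^2wu_l
 \qquad\text{or}\qquad
 -u_l''-(n-1)\frac{w'}{w}u_l'+\frac{\nu_l}{w^2}u_l=\lambda^2u_l,
\]
respectively. Also $u_l(x+2\pi/N)=\zeta^ku_l(x)$. Thus each term
$u_lv_l$ belongs to $E$, and only finitely many terms are nonzero. We
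may therefore choose a basis of $E$ consisting of such products. After
multiplying each by a constant, we may assume that its factor $u_l$ is
real at $x=0$. The restrictions to $H$ are then real.

For independence, suppose that $\phi\in E$ vanishes on $H$. Then
$u_l(0)=0$ for every $l$. Since the equation for $u_l$ has real
coefficients, $u_l$ is a constant multiple of a real solution. As
$\zeta^k$ is not real, this forces $u_l=0$. So restriction to $H$ is
injective on $E$.
\end{proof}

Since $E\cap\overline E=0$, the real functions in $E\oplus\overline E$
form a real vector space $V$ of dimension $2d$, with basis
\[
 \operatorname{Re}\phi_1,\ldots,\operatorname{Re}\phi_d,\qquad
 \operatorname{Im}\phi_1,\ldots,\operatorname{Im}\phi_d.
\]
By Lemma \ref{lem:real-restrictions}, the subspace $V_0\subset V$ of
functions vanishing on $H$ is spanned by the imaginary parts. It has
dimension exactly $d$.

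The spaces $V$ belonging to different pairs $(k,\lambda)$ are mutually
orthogonal. Choose an orthonormal basis of each $V_0$, and complete
these to a real orthonormal eigenbasis of $L^2(M)$. The number of
chosen functions with frequency at most $\lambda$ is the sum of the
counting functions of $L_1,\ldots,L_{(N-1)/2}$. They therefore form a
set of density $(N-1)/(2N)$, which proves Theorem \ref{thm:tori}.

\begin{remark}
The problem in \cite{TZ21} also asks whether a sequence of positive
density along which $H$ is bad must vanish on $H$. For an arbitrary
eigenbasis, multiplicities give a negative answer. In each space $V$
above, pair an orthonormal basis of $V_0$ with one of its orthogonal
complement, and rotate every pair through the angle $e^{-\lambda^2}$.
The rotated basis vectors of $V_0$ do not vanish identically on $H$, and
$H$ is bad along them. This argument says nothing about manifolds with
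simple spectrum.
\end{remark}

\section{An annulus}\label{sec:annulus}

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
Put $w(x)=1+\varepsilon\sin2\pi x$. The geodesic curvature of $H$ is
$w'(0)/(2w(0)^{3/2})=\pi\varepsilon$. For $\nu\geq0$, let
$\Lambda_1(\nu)<\Lambda_2(\nu)<\cdots$ be the eigenvalues of
\begin{equation}\label{eq:sturm}
 -u''+\nu u=\Lambda wu,\qquad u(-1)=u(1)=0.
\end{equation}
Write $s=(2\pi/\ell)^2$. By separation of variables, the Dirichlet
eigenvalues of $M$ are the numbers $\Lambda_i(k^2s)$ with $i\geq1$ and
$k\in\Z$, with eigenfunctions $u(x)e^{2\pi\sqrt{-1}\,ky/\ell}$.

Let $u$ be the $i$th Dirichlet eigenfunction of the same differential
equation on $[-1,0]$. It has $i-1$ interior zeros. Extend it by
\[
 u(x)=\frac{u'(0)}{u'(-1)}\,u(x-1),\qquad 0\leq x\leq1.
\]
The extension is $C^1$ at the origin, and $w$ has period one, so it
solves \eqref{eq:sturm}. It has $2i-1$ interior zeros and is therefore
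the eigenfunction of index $2i$. Conversely, an eigenfunction of
\eqref{eq:sturm} that vanishes at the origin restricts to a Dirichlet
eigenfunction on $[-1,0]$, so it arises in this way. Thus a separated
eigenfunction vanishes on $H$ exactly when its index is even. The
eigenvalues with even index form the Dirichlet spectrum of
$[-1,0]\times\R/\ell\Z$. This cylinder has half the area of $M$, so by
Weyl's law they have density $\frac12$.

It remains to exclude coincidences between eigenvalues. Each
$\Lambda_i$ is a simple eigenvalue and hence is analytic in $\nu$. The
min--max principle gives $\Lambda_i(\nu)\geq\nu/\max w$, and test
functions supported near a maximum of $w$ show that
\[
 \lim_{s\to\infty}\frac{\Lambda_i(k^2s)}{s}=\frac{k^2}{\max w}.
\]
The analytic functions $s\mapsto\Lambda_i(k^2s)$, indexed by $i\geq1$
and $k\geq0$, are therefore pairwise different: the limit distinguishes
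different $k$, and simplicity distinguishes different $i$ for the same
$k$. Outside a countable set of $s>0$, their values are pairwise
different as well. For such $s$, all functions in a given eigenspace
share the same factor $u(x)$. Whether an eigenfunction vanishes on $H$
then depends only on its eigenvalue, and the density is $\frac12$ in
every orthonormal eigenbasis.
\end{proof}

\begin{thebibliography}{MW66}

\bibitem[BR11]{BR11}
J.~Bourgain and Z.~Rudnick, \emph{On the nodal sets of toral
eigenfunctions}, Invent. Math. \textbf{185} (2011), 199--237.

\bibitem[DF88]{DF88}
H.~Donnelly and C.~Fefferman, \emph{Nodal sets of eigenfunctions on
Riemannian manifolds}, Invent. Math. \textbf{93} (1988), 161--183.

\bibitem[DZ13]{DZ13}
S.~Dyatlov and M.~Zworski, \emph{Quantum ergodicity for restrictions to
hypersurfaces}, Nonlinearity \textbf{26} (2013), 35--52.

\bibitem[ET15]{ET15}
L.~El-Hajj and J.~A. Toth, \emph{Intersection bounds for nodal sets of
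planar Neumann eigenfunctions with interior analytic curves},
J. Differential Geom. \textbf{100} (2015), 1--53.

\bibitem[GS13]{GS13}
V.~Guillemin and S.~Sternberg, \emph{Semi-classical analysis},
International Press, Boston, 2013.

\bibitem[JM16]{JM16}
C.~Judge and S.~Mondal, \emph{Geodesics and nodal sets of Laplace
eigenfunctions on hyperbolic manifolds}, arXiv:1601.05697.

\bibitem[Jun14]{Jun14}
J.~Jung, \emph{Sharp bounds for the intersection of nodal lines with
certain curves}, J. Eur. Math. Soc. \textbf{16} (2014), 273--288.

\bibitem[MW66]{MW66}
W.~Magnus and S.~Winkler, \emph{Hill's equation}, Interscience,
New York, 1966.

\bibitem[TZ13]{TZ13}
J.~A. Toth and S.~Zelditch, \emph{Quantum ergodic restriction theorems:
manifolds without boundary}, Geom. Funct. Anal. \textbf{23} (2013),
715--775.

\bibitem[TZ21]{TZ21}
J.~A. Toth and S.~Zelditch, \emph{Nodal intersections and geometric
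control}, J. Differential Geom. \textbf{117} (2021), 345--393. Numbering
refers to arXiv:1708.05754.

\bibitem[WX26]{WX26}
X.~Wu and X.~Xiao, \emph{Uniform restriction lower bounds and
nongeodesic common nodal curves in integrable systems},
arXiv:2610.23836.

\bibitem[Zwo12]{Zwo12}
M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in
Mathematics, vol.~138, American Mathematical Society, Providence, 2012.

\end{thebibliography}
\end{document}
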